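\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\B}{\mathbb{B}^{d}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Fixed points of weighted Berezin transforms]{Fixed points of weighted Berezin transforms\\ on the complex ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $\lambda>d$, the Berezin transform $B_\lambda$ averages a function on the unit ball of $\mathbb{C}^d$ against the M\"obius translates of the weight $(1-|z|^2)^{\lambda-d-1}$. It fixes every integrable $\M$-harmonic function. In the unweighted case, Ahern, Flores and Rudin showed that there are no other integrable fixed points if and only if $d\le 11$. We solve the problem for all weights. In each dimension there is a critical value $a_d$ such that all integrable fixed points are $\M$-harmonic if and only if $\lambda-d\le a_d$. We determine $a_d$, and we describe the fixed points in $L^p$ for all $d$, $\lambda$ and $p\ge 1$. We also show that a function fixed by two different Berezin transforms is always $\M$-harmonic.
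\end{abstract}

\maketitle

\section{Introduction}

\subsection{Weighted Berezin transforms}

Throughout the paper, $\B$ is the open unit ball of $\mathbb{C}^d$. It carries the measure $d\tau(z)=(1-|z|^2)^{-d-1}dz$, with $dz$ the Lebesgue measure, and the Laplacian
\[
\Delta=(1-|z|^2)\sum_{j,k=1}^d(\delta_{jk}-z_j\bar z_k)\frac{\partial^2}{\partial z_j\partial\bar z_k}.
\]
Both are preserved by the biholomorphic maps of the ball. Solutions of $\Delta f=0$ are called \textbf{$\M$-harmonic}; when $d=1$ they are the ordinary harmonic functions. For each $\lambda>d$ we have the probability measure
\[
d\mu_\lambda(z)=c_\lambda(1-|z|^2)^\lambda\,d\tau(z),\qquad c_\lambda=\frac{\Gamma(\lambda)}{\pi^d\,\Gamma(\lambda-d)}.
\]
We will always write
\[
a=\lambda-d>0 .
\]
Thus $\mu_\lambda$ is a multiple of $(1-|z|^2)^{\alpha}dz$ with $\alpha=a-1$, and the unweighted case is $a=1$.

Let $\varphi_z$ be the standard involutive automorphism that interchanges $0$ and $z$. The \textbf{Berezin transform} of $f\in L^1(\mu_\lambda)$ is
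\begin{equation}
B_\lambda f(z)=\int_{\B}f\circ\varphi_z\,d\mu_\lambda=\int_{\B}F_\lambda(z,w)f(w)\,d\tau(w),
\label{berezin}
\end{equation}
where
\[
F_\lambda(z,w)=c_\lambda\bigl(1-|\varphi_z(w)|^2\bigr)^\lambda=c_\lambda\left[\frac{(1-|z|^2)(1-|w|^2)}{|1-z\cdot\bar w|^2}\right]^\lambda .
\]
The integral converges absolutely exactly when $f\in L^1(\mu_\lambda)$, so this is the natural domain of $B_\lambda$. The equation $B_\lambda f=f$ is an invariant mean value property. It also says that $f$ coincides with the covariant symbol of its own Toeplitz operator on the weighted Bergman space. For this reason, equations of this kind arise in algebraic questions about Toeplitz operators, as in \cite{AxC,AC}.

\subsection{The converse of the mean value property}

Every $\M$-harmonic function in $L^1(\mu_\lambda)$ is fixed by $B_\lambda$, and one asks whether there are any other fixed points. Among bounded functions there are none, by a theorem of Furstenberg \cite{Fu}; see also Engli\v{s} \cite{En}. For integrable functions, Ahern, Flores and Rudin \cite{AFR} found a surprising answer in the unweighted case: the converse is true for $d\le 11$ and false for $d\ge 12$. Analogues have been obtained for the real ball \cite{LS} and for the $(\alpha,\beta)$-harmonic functions \cite{LL}, and counterexamples are known for domains of higher rank \cite{AZ}. The question for weighted transforms is raised by Lee \cite{Lee}, who answers it negatively on the bidisc. As far as we know, it has remained unsettled for general weights on the ball, even when $d=1$.

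We give a complete answer. Our results are the following.

\begin{itemize}
\item For all $\lambda>d$ and $1\le p<\infty$, the fixed points in $L^p(\mu_\lambda)$ form a finite direct sum of eigenspaces of $\Delta$, and the summands are counted by an explicit phase function (Section \ref{space.sec}).

\item A function fixed by $B_\lambda$ and $B_\nu$, for any two distinct $\lambda,\nu>d$, is $\M$-harmonic (Section \ref{two.sec}).

\item All integrable fixed points are $\M$-harmonic if and only if $a\le a_d$, where $a_d$ decreases to zero like $1.29\ldots/\log d$. For integer $\alpha$, this happens exactly when $\alpha=0$ and $d\le 11$, when $\alpha=1$ and $d\le4$, and when $\alpha=2$ and $d=1$ (Section \ref{critical.sec}).
\end{itemize}

\noindent For $a>a_d$, Section \ref{critical.sec} also identifies the smallest $p$ for which the converse holds in $L^p(\mu_\lambda)$.

\section{Fixed points and eigenfunctions of the Laplacian\label{eigen.sec}}

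The purpose of this section is to convert the equation $B_\lambda f=f$ into a differential equation. The tool is an identity that raises $\lambda$ by one at the cost of one application of $\Delta$. The resulting product formula goes back to Berezin \cite{Be}. The identity is used for integer $\lambda$ in \cite{AFR}, and it appears for real $\lambda$, up to normalization, in Section 5 of the paper of Chailuek and Hall \cite{CH}. The argument of this section is essentially that of Ahern, Flores and Rudin. We write it out because we need it for all real $\lambda$ and all $p$.

Set $m_j=(a+j)(a+d+j)$ for $j\ge 0$, and
\[
G_k(\zeta)=\prod_{j=0}^{k-1}\Bigl(1-\frac{\zeta}{m_j}\Bigr),\qquad G(\zeta)=\prod_{j=0}^{\infty}\Bigl(1-\frac{\zeta}{m_j}\Bigr).
\]
The function $G$ is entire, and $G_k\to G$ locally uniformly.

\begin{lemma}
\label{shift.lem}Suppose $f\in L^1(\mu_\lambda)$. Then $B_\nu f$ is smooth for every $\nu\ge\lambda$, and
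\begin{equation}
B_{\lambda+k}f=G_k(\Delta)B_\lambda f,\qquad k=1,2,\ldots. \label{shift}
\end{equation}
If $f$ is also continuous, then $B_\nu f\to f$ pointwise as $\nu\to\infty$.
\end{lemma}

\begin{proof}
On a function $u$ of $t=|z|^2$, the Laplacian acts as $(1-t)[t(1-t)u''+(d-t)u']$. Hence
\[
\Delta(1-t)^\nu=\nu(\nu-d)(1-t)^\nu-\nu^2(1-t)^{\nu+1}.
\]
Since $c_{\nu+1}/c_\nu=\nu/(\nu-d)$, the invariance of $\Delta$ and the symmetry of $F_\nu$ give
\[
\Delta_zF_\nu(z,w)=\nu(\nu-d)\bigl(F_\nu(z,w)-F_{\nu+1}(z,w)\bigr).
\]
For $z$ in a compact set, $F_\nu$ and each of its $z$-derivatives are $O((1-|w|^2)^\nu)$. We may therefore differentiate under the integral in (\ref{berezin}). Taking $\nu=\lambda+j$ gives $B_{\lambda+j+1}f=(I-\Delta/m_j)B_{\lambda+j}f$, and (\ref{shift}) follows.

For the last claim, fix $z$ and note that $f\circ\varphi_z-f(z)$ is a continuous function in $L^1(\mu_\lambda)$ that vanishes at the origin. On the set $|w|\ge\delta$, the density of $\mu_\nu$ with respect to $\mu_\lambda$ is at most $(c_\nu/c_\lambda)(1-\delta^2)^{\nu-\lambda}$. This tends to zero, because $c_\nu$ is a polynomial in $\nu$.
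\end{proof}

Every complex number has the form $x(x+d)$ with $\re x\ge-d/2$. For such $x$, let $E_x$ be the space of smooth solutions of
\[
\Delta f=x(x+d)f .
\]
In particular, $E_0$ consists of the $\M$-harmonic functions. We use two standard facts from \cite[Sect. 4.2]{Ru}. First, $E_x$ contains the spherical function
\begin{equation}
\phi_x(z)=\int_{\partial\B}\left(\frac{1-|z|^2}{|1-z\cdot\bar\xi|^2}\right)^{-x}d\xi=(1-|z|^2)^{-x}\,{}_2F_1(-x,-x;d;|z|^2),
\label{spherical}
\end{equation}
where $d\xi$ is the normalized surface measure. Second, every $f\in E_x$ satisfies
\begin{equation}
\int_{\partial\B}f\bigl(\varphi_z(|w|\xi)\bigr)\,d\xi=\phi_x(w)f(z),\qquad z,w\in\B .
\label{mean}
\end{equation}

\begin{lemma}
\label{eigen.lem}Let $\re x\ge-d/2$ and $1\le p<\infty$. Then $E_x\cap L^p(\mu_\lambda)$ is nonzero if and only if $p\re x<a$. If $\re x<a$ and $f\in E_x\cap L^1(\mu_\lambda)$, then $B_\lambda f=b_a(x)f$, where
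\begin{equation}
b_a(x)=\frac{1}{G(x(x+d))}=\frac{\Gamma(a-x)\,\Gamma(a+d+x)}{\Gamma(a)\,\Gamma(a+d)}.
\label{b.form}
\end{equation}
\end{lemma}

\begin{proof}
The space $L^p(\mu_\lambda)$ is preserved by composition with automorphisms and by averaging over spheres centered at $0$. By (\ref{mean}), then, $E_x\cap L^p(\mu_\lambda)$ is nonzero if and only if it contains $\phi_x$. When $\re x>-d/2$, Gauss's theorem shows that the hypergeometric function in (\ref{spherical}) tends to
\[
\frac{\Gamma(d)\Gamma(d+2x)}{\Gamma(d+x)^2}\neq0
\]
as $|z|\to1$. So $\phi_x\in L^p(\mu_\lambda)$ exactly when $p\re x<a$. When $\re x=-d/2$, the modulus of the integrand in (\ref{spherical}) is the square root of the invariant Poisson kernel, and hence $|\phi_x|\le1$. This proves the first claim.

Now suppose $\re x<a$. Integrating (\ref{mean}) against $d\mu_\lambda(w)$ gives $B_\lambda f=bf$ with $b=\int\phi_x\,d\mu_\lambda$. Applying (\ref{shift}) to $\phi_x$ gives $B_{\lambda+k}\phi_x(0)=G_k(x(x+d))\,b$. We let $k\to\infty$ and obtain $1=G(x(x+d))\,b$. Finally,
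\[
m_j-x(x+d)=(a+j-x)(a+d+j+x),
\]
and the product formula for the gamma function yields the second expression in (\ref{b.form}).
\end{proof}

For $1\le p<\infty$, define
\[
\F_\lambda^p=\{f\in L^p(\mu_\lambda): B_\lambda f=f\}.
\]
We identify each $f\in\F_\lambda^p$ with its smooth representative $B_\lambda f$. For each $z$, the functional $f\mapsto B_\lambda f(z)$ is continuous on $L^1(\mu_\lambda)$. It follows that $\F_\lambda^p$ is a closed subspace of $L^p(\mu_\lambda)$ on which point evaluations are continuous.

\begin{proposition}
\label{algebraic.prop}The Laplacian is a bounded operator from $\F_\lambda^p$ to itself. There is a nonzero polynomial $q$ such that $(G-1)/q$ is entire and $q(\Delta)=0$ on $\F_\lambda^p$.
\end{proposition}

\begin{proof}
The estimate of Forelli and Rudin \cite[Prop. 1.4.10]{Ru} says that
\[
\int_{\B}\frac{(1-|z|^2)^{t}}{|1-z\cdot\bar w|^{d+1+t+c}}\,dz\le C(1-|w|^2)^{-c},\qquad t>-1,\quad c>0 .
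\]
With $t=2\lambda-d$ and $c=1$, it gives
\[
\int_{\B}F_{\lambda+1}(z,w)\,d\mu_\lambda(z)\le C(1-|w|^2)^\lambda .
\]
Thus $B_{\lambda+1}$ is bounded on $L^1(\mu_\lambda)$. Since $|B_{\lambda+1}f|^p\le B_{\lambda+1}(|f|^p)$, it is also bounded on $L^p(\mu_\lambda)$.

Next, the kernel $\int F_\lambda(z,u)F_{\lambda+1}(u,w)\,d\tau(u)$ is invariant under automorphisms. It is symmetric, because any two points of the ball are interchanged by some automorphism. So it is unchanged if we swap $F_\lambda$ and $F_{\lambda+1}$. For $f\in\F_\lambda^p$, the function $B_\lambda B_{\lambda+1}|f|$ is finite everywhere, and Fubini's theorem gives
\[
B_\lambda B_{\lambda+1}f=B_{\lambda+1}B_\lambda f=B_{\lambda+1}f.
\]
Therefore $B_{\lambda+1}$ preserves $\F_\lambda^p$. On this space, (\ref{shift}) says that $\Delta=m_0(I-B_{\lambda+1})$, which proves the first claim.

The operators $G_k(\Delta)$ now converge in norm to $G(\Delta)$ on $\F_\lambda^p$. On the other hand, $G_k(\Delta)f=B_{\lambda+k}f$ converges pointwise to $f$, by Lemma \ref{shift.lem}. Hence $G(\Delta)=I$. The entire function $G-1$ has finitely many zeros in the spectrum of $\Delta$, which is compact. We may thus write $G-1=qh$, where $q$ is a polynomial and $h$ is entire with no zero in the spectrum. Then $h(\Delta)$ is invertible, so $q(\Delta)=0$.
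\end{proof}

\section{The space of fixed points\label{space.sec}}

We now locate the solutions of $b_a(x)=1$ in the strip $-d/2\le\re x<a$. When $a=1$, the function $b_a$ is elementary, and the solutions are counted in \cite{AFR} by examining its modulus and argument along the edge of the strip. For general $a$ we follow the curve $|b_a|=1$ through the whole strip. This orders the solutions by their real parts, which is what we need in order to treat all $p$ at once. In Lemma \ref{digamma.lem} and Proposition \ref{roots.prop}, $d$ may be any real number with $d\ge1$.

Let $\log\Gamma$ be the holomorphic branch on $\mathbb{C}\setminus(-\infty,0]$ that is real on the positive axis, and let $\psi$ be its derivative. Define
\[
L(x)=\log\Gamma(a-x)+\log\Gamma(a+d+x)-\log\Gamma(a)-\log\Gamma(a+d).
\]
This function is holomorphic on the union of the upper half-plane and the strip $-a-d<\re x<a$, and $b_a=e^{L}$.

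\begin{lemma}
\label{digamma.lem}Let $x=\sigma+iy$ with $y>0$. Then $\im L'(x)>0$. If $0<\sigma\le a$, then also $\re L'(x)>0$.
\end{lemma}

\begin{proof}
We have
\[
L'(x)=\psi(a+d+\sigma+iy)-\overline{\psi(a-\sigma+iy)}.
\]
The first claim follows from the expansion
\begin{equation}
\im\psi(u+iy)=\sum_{j=0}^\infty\frac{y}{(u+j)^2+y^2}>0 .
\label{impsi}
\end{equation}

By the reflection formula, $2\re\psi'(\tfrac12+iy)=\pi^2/\cosh^2\pi y$. Since $\psi'$ tends to zero at infinity in the half-plane $\re z\ge\frac12$, the minimum principle shows that $\re\psi'>0$ there. So $\re\psi(u+iy)$ is strictly increasing in $u$ for $u\ge\frac12$. Now take $u=a-\sigma\ge0$. Using $\psi(z+1)=\psi(z)+1/z$ and $u+1<a+d+\sigma$, we find
\[
\re\psi(u+iy)\le\re\psi(u+1+iy)<\re\psi(a+d+\sigma+iy). \qedhere
\]
\end{proof}

\begin{proposition}
\label{roots.prop}For each $\sigma\in(0,a]$ there is a unique $y(\sigma)>0$ for which $\re L(\sigma+iy(\sigma))=0$. The \textbf{phase function}
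\[
\Theta(\sigma)=\im L(\sigma+iy(\sigma))
\]
is continuous and strictly increasing on $(0,a]$, and it tends to $0$ as $\sigma\to0$.

For each integer $k$ with $0<2\pi k<\Theta(a)$, let $\sigma_k=\Theta^{-1}(2\pi k)$ and $x_k=\sigma_k+iy(\sigma_k)$. The solutions of $b_a(x)=1$ with $-d/2\le\re x<a$ are precisely $0$ and the points $x_k$ and $\bar x_k$. For each of these solutions, $x(x+d)$ is a simple zero of $G-1$.
\end{proposition}

\begin{proof}
On the interval $(-a-d,a)$, the function $L$ is real and strictly convex, with $L(-d)=L(0)=0$. It is therefore negative on $[-d/2,0)$ and positive on $(0,a)$. Along a vertical line we have $\partial_y\re L=-\im L'<0$ for $y>0$, and $\re L\to-\infty$ as $y\to\infty$ by Stirling's formula. Also $\re L(a+iy)\to+\infty$ as $y\to0$, because $\Gamma$ has a pole at $0$. These facts give the existence and uniqueness of $y(\sigma)$. Together with the symmetry $b_a(\bar x)=\overline{b_a(x)}$, they show that the only points of the strip at which $|b_a|=1$ are $0$ and $\sigma\pm iy(\sigma)$, $0<\sigma<a$.

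By the implicit function theorem, $y(\sigma)$ is smooth, with $y'=\re L'/\im L'$. Hence
\[
\Theta'=\im L'+y'\re L'=\frac{|L'|^2}{\im L'}>0 .
\]
For every $\varepsilon>0$ we have $\re L(i\varepsilon)<0$, so that $y(\sigma)<\varepsilon$ for small $\sigma$. Thus $y(\sigma)$ and $\Theta(\sigma)$ tend to $0$ with $\sigma$. Since $b_a(\sigma\pm iy(\sigma))=e^{\pm i\Theta(\sigma)}$, the list of solutions follows.

Finally, differentiating $G(x(x+d))=e^{-L(x)}$ at a solution gives
\[
(2x+d)\,G'(x(x+d))=-L'(x).
\]
The right-hand side is nonzero at $x_k$ and $\bar x_k$ by Lemma \ref{digamma.lem}, and at $0$ because $L'(0)=\psi(a+d)-\psi(a)>0$.
\end{proof}

We can now describe all of the fixed points.

\begin{theorem}
\label{structure.thm}Let $\lambda>d$ and $1\le p<\infty$, and write $E_x^p=E_x\cap L^p(\mu_\lambda)$. Then
\begin{equation}
\F_\lambda^p=E_0^p\oplus\bigoplus_{0<2\pi k<\Theta(a/p)}\bigl(E_{x_k}^p\oplus E_{\bar x_k}^p\bigr),
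\label{decomposition}
\end{equation}
and every summand is nonzero. In particular, all fixed points of $B_\lambda$ in $L^p(\mu_\lambda)$ are $\M$-harmonic if and only if $\Theta(a/p)\le2\pi$.
\end{theorem}

Two consequences are worth noting before the proof. Whenever the converse of the mean value property fails, it fails for the real radial function $\re\phi_{x_1}$. Also, a bounded function lies in every $L^p(\mu_\lambda)$, and $\Theta(a/p)\to0$ as $p\to\infty$. So the theorem recovers the fact that bounded fixed points are $\M$-harmonic.

\begin{proof}
By Proposition \ref{algebraic.prop}, $\F_\lambda^p$ is the direct sum of the kernels of the operators $(\Delta-\zeta)^n$, where $\zeta$ runs over the zeros of $q$ and $n$ is the multiplicity of $\zeta$. Consider one such kernel that is nonzero, and write $\zeta=x(x+d)$ with $\re x\ge-d/2$. The kernel contains an eigenfunction, so $p\re x<a$ by Lemma \ref{eigen.lem}. Since $G(\zeta)=1$, we have $b_a(x)=1$. By Proposition \ref{roots.prop}, $x$ is $0$ or one of the points $x_k$, $\bar x_k$, and $\zeta$ is a simple zero of $G-1$. As $q$ divides $G-1$, we get $n=1$.

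The condition $p\sigma_k<a$ is the same as $2\pi k<\Theta(a/p)$. So $\F_\lambda^p$ is contained in the right-hand side of (\ref{decomposition}). Conversely, Lemma \ref{eigen.lem} shows that each space on the right-hand side is nonzero and consists of fixed points. The sum is direct because the eigenvalues are distinct.
\end{proof}

\section{Functions fixed by two Berezin transforms\label{two.sec}}

When one mean value property does not force a function to be harmonic, it is natural to impose two. The model is the two-radius theorem of Delsarte \cite{De}, extended to symmetric spaces of rank one by Berenstein and Zalcman \cite{BZ}. In those theorems, the two radii are subject to the condition that two transcendental equations have no common nontrivial root. We show that for Berezin transforms the corresponding condition always holds.

\begin{theorem}
\label{two.thm}Let $d<\lambda<\nu$ and $f\in L^1(\mu_\lambda)$. If $B_\lambda f=f$ and $B_\nu f=f$, then $f$ is $\M$-harmonic.
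\end{theorem}

For $\nu=\lambda+1$ this can be read off from (\ref{shift}). The general case rests on the next lemma, which says that the curves $|b_a|=1$ belonging to different weights meet only at the origin.

\begin{lemma}
\label{crossing.lem}Fix $x=\sigma+iy$ with $\sigma>0$ and $y>0$. There is at most one $a>\sigma$ for which $|b_a(x)|=1$.
\end{lemma}

\begin{proof}
Let $\zeta=x(x+d)$ and
\[
R(a)=\log|b_a(x)|^2=-\sum_{j=0}^\infty\log\Bigl|1-\frac{\zeta}{m_j}\Bigr|^2 .
\]
It is enough to prove that $R'(a)>0$ at every $a>\sigma$ for which $R(a)=0$. Fix such an $a$.

Let $\theta_1,\theta_2\in(0,\pi/2)$ be the arguments of $x$ and $x+d$, so that $\theta=\theta_1+\theta_2$ is the argument of $\zeta$. We must have $\cos\theta>0$, since otherwise $|1-\zeta/m_j|>1$ for all $j$. Put
\[
m_*=\frac{|\zeta|}{2\cos\theta},\qquad\kappa=4\cos^2\theta,\qquad r_j=\frac{m_*}{m_j}.
\]
Then $|1-\zeta/m_j|^2=1+\kappa r_j(r_j-1)$, and so
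\[
R(a)=-\sum_{j=0}^\infty g(r_j),\qquad g(r)=\log\bigl(1+\kappa r(r-1)\bigr).
\]
The numbers $r_j$ decrease to $0$, and $g<0$ on $(0,1)$. Thus $R(a)=0$ forces $r_0>1$. On the other hand, $\sigma<a$ gives
\[
|\zeta|=\frac{\sigma(\sigma+d)}{\cos\theta_1\cos\theta_2}<\frac{m_0}{\cos\theta},
\]
which says that $\kappa r_0<2$. We conclude that
\begin{equation}
\kappa<2\qquad\text{and}\qquad\kappa r_j<2\quad\text{for all }j .
\label{kappa}
\end{equation}

The numbers $m_*$ and $\kappa$ do not depend on $a$, while
\[
\frac{\partial}{\partial a}\log m_j=\frac{2a+2j+d}{m_j}=w(m_j),\qquad w(m)=\frac{\sqrt{4m+d^2}}{m}.
\]
Therefore $R'(a)=\sum_jw(m_j)\,r_jg'(r_j)$. We claim that
\begin{equation}
w(m_j)\,r_jg'(r_j)>w(m_*)\,g(r_j)\qquad\text{for all }j .
\label{termwise}
\end{equation}
Summing over $j$ will then give $R'(a)>-w(m_*)R(a)=0$.

To prove (\ref{termwise}), write $r=r_j$ and $e=\kappa r(r-1)$, so that
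\[
rg'(r)=\frac{\kappa r(2r-1)}{1+e}.
\]
Since $\sqrt m\,w(m)$ is decreasing, the ratio $w(m_j)/w(m_*)$ is at least $\sqrt r$ if $r\ge1$ and at most $\sqrt r$ if $r\le1$. We consider three cases.

If $r>1$, then $e>0$, and (\ref{kappa}) gives $1+e<2r-1$. Using the inequality $\log(1+e)\le e/\sqrt{1+e}$, we obtain
\[
\frac{\sqrt r\cdot rg'(r)}{g(r)}\ge\frac{\sqrt r\,(2r-1)}{(r-1)\sqrt{1+e}}>\frac{\sqrt{r(2r-1)}}{r-1}>1 .
\]

If $\frac12\le r\le1$, the left-hand side of (\ref{termwise}) is nonnegative and the right-hand side is nonpositive, and they do not both vanish.

If $r<\frac12$, both sides are negative. Here $|g(r)|\ge\kappa r(1-r)$, and (\ref{kappa}) gives $1+e>\frac12$. Since $\sqrt{1-2r}\le1-r$, we obtain
\[
\frac{\sqrt r\,|rg'(r)|}{|g(r)|}\le\frac{2\sqrt r\,(1-2r)}{1-r}\le2\sqrt{r(1-2r)}\le\frac{1}{\sqrt2}<1 .
\]
So (\ref{termwise}) holds in each case.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two.thm}]
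Use (\ref{decomposition}), with $p=1$, to write $f$ as a finite sum of functions $f_x\in E_x\cap L^1(\mu_\lambda)$. Each $f_x$ also belongs to $L^1(\mu_\nu)$, so $B_\nu f_x=b_{\nu-d}(x)f_x$ by Lemma \ref{eigen.lem}. Because the sum is direct, the equation $B_\nu f=f$ gives $(b_{\nu-d}(x)-1)f_x=0$ for each $x$. If $x$ is $x_k$ or $\bar x_k$, then $b_{\lambda-d}(x)=1$, and Lemma \ref{crossing.lem} shows that $|b_{\nu-d}(x)|\neq1$. Thus $f=f_0$.
\end{proof}

\section{The critical weight\label{critical.sec}}

\subsection{Statement of results}

It remains to decide for which values of the parameters the condition in Theorem \ref{structure.thm} is satisfied. We first state the answers, then comment on them, and then give the proofs. We start with $p=1$.

\begin{theorem}
\label{critical.thm}For each $d\ge1$ there is exactly one number $a=a_d>0$ for which the equation
\begin{equation}
\log\Gamma(-iy)+\log\Gamma(2a+d+iy)-\log\Gamma(a)-\log\Gamma(a+d)=2\pi i
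\label{critical.eq}
\end{equation}
has a solution $y>0$. All fixed points of $B_\lambda$ in $L^1(\mu_\lambda)$ are $\M$-harmonic if and only if
\[
\lambda-d\le a_d .
\]
The sequence $a_d$ is strictly decreasing, and $a_d\log d$ converges to the positive solution $c=1.29\ldots$ of $ce^c=3\pi/2$.
\end{theorem}

For integer weights, the criterion can be checked by a short computation.

\begin{theorem}
\label{integer.thm}Let $\alpha=\lambda-d-1$ be a nonnegative integer. All fixed points of $B_\lambda$ in $L^1(\mu_\lambda)$ are $\M$-harmonic if and only if
\[
\alpha=0\text{ and }d\le11,\qquad\alpha=1\text{ and }d\le4,\qquad\text{or}\qquad\alpha=2\text{ and }d=1 .
\]
\end{theorem}

The case $\alpha=0$ is the theorem of \cite{AFR}. Above the critical weight, the converse can be restored by assuming more integrability.

\begin{theorem}
\label{exponent.thm}Suppose $a>a_d$, and set $p(a,d)=a/\sigma_1$, with $\sigma_1$ as in Proposition \ref{roots.prop}. Then $1<p(a,d)<\infty$, and all fixed points of $B_\lambda$ in $L^p(\mu_\lambda)$ are $\M$-harmonic if and only if $p\ge p(a,d)$. Moreover,
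\begin{align}
p(a,d)&\sim\frac{a\,(\log d)^3}{2\pi^2\psi'(a)}&&\text{as }d\to\infty\text{ with }a\text{ fixed},\label{large.d}\\
p(a,d)&\sim\sqrt{a/\pi}&&\text{as }a\to\infty\text{ with }d\text{ fixed}.\label{large.a}
\end{align}
\end{theorem}

In the unweighted case, (\ref{large.d}) becomes $p(1,d)\sim3(\log d)^3/\pi^4$.

\subsection{Discussion}

One might expect large weights to be the favorable ones, because $\mu_\lambda$ concentrates at the origin and $B_\lambda$ is then formally close to $I+\Delta/\lambda$. Theorem \ref{critical.thm} shows the opposite. A better approximation to $B_\lambda$ is the heat operator $e^{\Delta/\lambda}$, and this fixes the eigenfunctions with eigenvalue $2\pi i\lambda$. These grow roughly like $(1-|z|^2)^{-\sqrt{\pi\lambda}}$, while integrability permits growth almost as fast as $(1-|z|^2)^{-(\lambda-d)}$. This comparison is what lies behind (\ref{large.a}).

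The failure of the converse is therefore not confined to high dimensions. On the unit disc, the converse holds for the weight $(1-|z|^2)^2$ and fails for $(1-|z|^2)^3$. In the other direction, it holds in every dimension once $\lambda$ is close enough to $d$. The number $11$ in \cite{AFR} records the place where the sequence $a_d$ passes through $1$.

At the critical weight itself, the equation $b_a(x)=1$ has a solution on the line $\re x=a$. The corresponding spherical function fails to be integrable, though only logarithmically. This is why the endpoint belongs to the range in which the converse holds.

\subsection{Proofs}

We write $\Phi(a,d)$ for the number $\Theta(a)$, and regard it as a function of real $a>0$ and $d\ge1$. By Theorem \ref{structure.thm}, the converse holds in $L^1(\mu_\lambda)$ exactly when $\Phi(a,d)\le2\pi$. Let
\[
\Lambda(a,d,y)=L(a+iy),
\]
which is the left-hand side of (\ref{critical.eq}). By Lemma \ref{digamma.lem}, $\re\Lambda$ is strictly decreasing in $y$ and $\im\Lambda$ is strictly increasing in $y$. By definition, $\Phi$ is the value of $\im\Lambda$ at the zero of $\re\Lambda$.

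\begin{lemma}
\label{monotone.lem}The function $\Phi$ is continuous, and it is strictly increasing in $a$ and in $d$. For fixed $d$, it tends to $\pi/2$ as $a\to0$.
\end{lemma}

\begin{proof}
The function $\Phi$ is smooth by the implicit function theorem. If $\partial$ stands for either $\partial_a$ or $\partial_d$, then $\partial_y\Lambda=iL'$ gives
\begin{equation}
\partial\Phi=\im\partial\Lambda+\frac{\re L'}{\im L'}\,\re\partial\Lambda .
\label{dphi}
\end{equation}
Now
\begin{align*}
\partial_a\Lambda&=2\psi(2a+d+iy)-\psi(a)-\psi(a+d),\\
\partial_d\Lambda&=\psi(2a+d+iy)-\psi(a+d).
\end{align*}
Both have positive imaginary part, by (\ref{impsi}). Both have positive real part, because $\re\psi(u+iy)\ge\psi(u)$ for $u>0$ and $\psi$ is strictly increasing on $(0,\infty)$. By Lemma \ref{digamma.lem}, the expression (\ref{dphi}) is positive.

For the last claim, we use
\begin{equation}
\log\Gamma(-iy)=\log\Gamma(1-iy)-\log y+\frac{i\pi}{2}.
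\label{branch}
\end{equation}
Since $|\Gamma(u+iy)|\le\Gamma(u)$ for $u>0$, the equation $\re\Lambda=0$ implies
\[
y\le\frac{\Gamma(2a+d)}{\Gamma(a)\Gamma(a+d)}.
\]
The right-hand side tends to $0$ with $a$. By (\ref{branch}), $\im\Lambda$ then tends to $\pi/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{integer.thm}]
Let $a=\alpha+1$ and $N=2a+d-1$. We have
\[
\log\Gamma(2a+d+iy)=\log\Gamma(1+iy)+\sum_{j=1}^N\log(j+iy)
\]
and $|\Gamma(1+iy)|^2=\pi y/\sinh\pi y$. With (\ref{branch}), this gives $\Lambda=\log M(y)+i(\pi/2+S(y))$, where
\[
M(y)=\frac{\pi}{\sinh\pi y}\cdot\frac{\prod_{j=1}^N\sqrt{j^2+y^2}}{(a-1)!\,(a+d-1)!},\qquad S(y)=\sum_{j=1}^N\arctan\frac yj .
\]
The function $M$ is decreasing and $S$ is increasing. So $\Phi<2\pi$ if some $y$ has $M(y)<1$ and $S(y)<3\pi/2$, and $\Phi>2\pi$ if some $y$ has $M(y)>1$ and $S(y)>3\pi/2$. The following values are accurate to within $0.001$, and $3\pi/2=4.7123\ldots$.
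\[
\begin{array}{cc|ccc|c}
a&d&y&M(y)&S(y)&\Phi(a,d)\\ \hline
1&11&1.88&0.994&4.709&<2\pi\\
1&12&1.88&1.088&4.852&>2\pi\\
2&4&2.5&0.872&4.541&<2\pi\\
2&5&2.5&1.218&4.844&>2\pi\\
3&1&2.8&0.616&4.487&<2\pi\\
3&2&2.8&1.161&4.868&>2\pi\\
4&1&2.8&3.280&5.204&>2\pi
\end{array}
\]
By Lemma \ref{monotone.lem}, these seven cases decide all pairs of positive integers $(a,d)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{critical.thm}]
Fix $d$. By Lemma \ref{monotone.lem}, $\Phi(a,d)<2\pi$ for small $a$. By that lemma and the last row of the table, $\Phi(4,d)\ge\Phi(4,1)>2\pi$. Hence there is a unique $a_d$ with $\Phi(a_d,d)=2\pi$, and $\Phi(a,d)\le2\pi$ if and only if $a\le a_d$. Equation (\ref{critical.eq}) has a solution $y>0$ exactly when $\Phi(a,d)=2\pi$. Since $\Phi$ is strictly increasing in both variables, $a_d$ is strictly decreasing.

For the asymptotics, fix $t>0$ and put $a=t/\log d$ and $y=\eta/\log d$. As $d\to\infty$, locally uniformly in $\eta>0$, we have
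\begin{align*}
\log\Gamma(-iy)-\log\Gamma(a)&\to\log(t/\eta)+i\pi/2,\\
\log\Gamma(2a+d+iy)-\log\Gamma(a+d)&\to t+i\eta .
\end{align*}
The first limit comes from (\ref{branch}). The second comes from $\psi(d+z)=\log d+o(1)$ for bounded $z$. The real part of the sum of the two limits changes sign at $\eta=te^t$, so the zero of $\re\Lambda$, in the variable $\eta$, converges to this point. Therefore
\[
\Phi(t/\log d,\,d)\to\frac\pi2+te^t .
\]
The limit is less than $2\pi$ when $t<c$ and greater than $2\pi$ when $t>c$. By the monotonicity of $\Phi$ in $a$, it follows that $a_d\log d\to c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exponent.thm}]
Since $a>a_d$, we have $\Theta(a)>2\pi$, so $\sigma_1$ is defined and lies in $(0,a)$. The condition $\Theta(a/p)\le2\pi$ of Theorem \ref{structure.thm} is equivalent to $a/p\le\sigma_1$. This proves the first part. For the asymptotics we use the fact, contained in Proposition \ref{roots.prop}, that $x_1$ is the only solution of $L(x)=2\pi i$ with $\im x>0$ and $-d/2\le\re x<a$.

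Fix $a$ and let $d\to\infty$. Put $\ell=\psi(a+d)-\psi(a)$, so that $\ell\sim\log d$. For $|x|\le a/2$, Taylor's theorem gives
\begin{equation}
L(x)=\ell x+\tfrac12\bigl(\psi'(a)+\psi'(a+d)\bigr)x^2+O(|x|^3),
\label{taylor}
\end{equation}
with a constant independent of $d$. Thus $L(\xi/\ell)\to\xi$ locally uniformly in $\xi\in\mathbb{C}$. By Hurwitz's theorem, $L=2\pi i$ has a solution of the form $(2\pi i+o(1))/\ell$, and this solution must be $x_1$. We substitute it into (\ref{taylor}) and take real parts. Since $\psi'(a+d)\to0$, the result is
\[
0=\ell\sigma_1-\frac{2\pi^2\psi'(a)+o(1)}{\ell^2},
\]
which gives (\ref{large.d}).

Now fix $d$ and let $a\to\infty$. Put $x=\xi\sqrt a$, with $\xi$ in a fixed disc centered at $0$, and let $\zeta=x(x+d)=a(\xi^2+o(1))$. We have $\sum_jm_j^{-1}\sim1/a$ and $\sum_jm_j^{-2}=O(a^{-3})$. By (\ref{b.form}) and $L(0)=0$, for large $a$,
\[
L(x)=-\sum_{j=0}^\infty\log\Bigl(1-\frac{\zeta}{m_j}\Bigr)=\zeta\sum_{j=0}^\infty\frac1{m_j}+O\Bigl(\frac1a\Bigr).
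\]
So $L(\xi\sqrt a)\to\xi^2$ locally uniformly. Hurwitz's theorem now gives $x_1\sim(1+i)\sqrt{\pi a}$. Hence $\sigma_1\sim\sqrt{\pi a}$, and (\ref{large.a}) follows.
\end{proof}

\end{document}
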